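\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}[1]{\vspace{0.2cm}\noindent{\bf #1:}\,}
\newcommand{\done}{\hfill$\Box$\vspace{0.2cm}}

\begin{document}
\title{Conflict Decoding near the Singleton Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A possibly corrupted word of a code of length $n$ and distance $d$ is
stored on $n$ servers, one symbol on each. Every two servers announce
one bit, telling whether their symbols occur together in a codeword.
How large can the code be if these bits are to suffice for decoding up
to half the distance, even when some servers lie? Applebaum and
Kachlon, who introduced the model, obtained dimension $(n-d+2)/2$, and
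dimension $(n-d+3)/3$ with a quasipolynomial time decoder. We show that
over large alphabets the answer is $n-d+1-o(1)$, matching the Singleton
bound. This is attained by an explicit code with symbols of polynomial
length, and by a second code which has a quasipolynomial time decoder.
The proofs use Behrend-type constructions over rings other than the
integers, and an argument from rigidity theory.
\end{abstract}

\section{The problem}

Let $C\subseteq[q]^n$ be a code of minimum distance $d$. Its
{\em dimension} is $\log_q|C|$, which by the Singleton bound is at most
$$
m=n-d+1.
$$
A word $x\in[q]^n$ is held by $n$ servers, where server $i$ holds
$x_i$. Two servers $i,j$ are in {\em conflict} if no codeword $c$
satisfies $c_i=x_i$ and $c_j=x_j$. These pairs are the edges of the
{\em conflict graph} $K(x)$. An observer who sees only this graph
wishes to detect the errors in $x$ and to locate them. In the robust
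version of the problem the number of errors is not restricted, and up to
$t$ servers may lie about their conflicts. How much of the dimension has
to be given up in order to make these tasks possible?

The model is due to Applebaum and Kachlon \cite{AK}, who applied it to
verifiable secret sharing. They showed that detection costs almost
nothing: there are codes of dimension at least $n-d+0.99$ for which
$K(x)$ is empty only if $x\in C$. For decoding up to half the distance
their codes are much smaller. Symmetric bivariate polynomials give
dimension $(n-d+2)/2$, with an exponential time robust decoder, and they
proved that this dimension is optimal in a natural class of codes.
Trivariate polynomials give a quasipolynomial time robust decoder and
dimension $(n-d+3)/3$. Their results leave open whether a constant
factor must be lost for general codes.

We show that it need not be lost, either for robust decoding or for
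robust decoding in quasipolynomial time. Our symbols are vectors, and
the vectors of a codeword have prescribed inner products. It is well
known that inner products can certify linear relations. This underlies
the construction of Behrend \cite{Be}, and hence the graphs of Ruzsa and
Szemer\'edi \cite{RS} and of Alon \cite{Al}. The closest earlier uses are
the polytope codes of Kosut, Tong and Tse \cite{KTT} and of Fan, Kosut
and Wagner \cite{FKW}, and the graphs of Gowers and Janzer \cite{GJ}, in
which every $K_m$ lies in at most one $K_n$. The argument of these papers
is what is needed for locating a few errors when nobody lies. Robust
decoding requires in addition that every $m$ pairwise consistent symbols
{\em do} extend to a codeword. We obtain this by a suitable choice of
the ring of coordinates. The fast decoder rests on a further fact: if
the coefficients of the code are independent variables, then conflicts
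among many servers cannot be sparse unless there are none.

Throughout the paper $2\le d\le n-1$, so that $2\le m\le n-1$. For $d=1$
and $d=n$ the whole space and the repetition code are optimal.

\section{Results}

Call $x$ {\em legal on} $I\subseteq[n]$ if some codeword agrees with $x$
on $I$. When $|I|\ge m$ this codeword is unique. We use the notions of
\cite{AK} in the following form.

\begin{definition}
The code $C$ is {\em local-to-global consistent} if every word $x$ is
legal on every independent set of $K(x)$ of size at least $m$.
\end{definition}

\begin{definition}
Let $0\le t<d/2$. A pair $(x,B)$, where $x\in[q]^n$, $B\subseteq[n]$ and
$|B|\le t$, {\em accounts for} a graph $K$ on $[n]$ if $K-B=K(x)-B$. A
{\em $t$-robust decoder} receives $K$ and returns a list of subsets of
$[n]$, each of size at most $t$, such that the following hold for every
pair $(x,B)$ that accounts for $K$.
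\begin{enumerate}
\item[(a)] For every set $E$ in the list, $x$ is legal on
$[n]\setminus(B\cup E)$.
\item[(b)] If $x$ is legal on $[n]\setminus B$, then some set in the
list is contained in $B$.
\end{enumerate}
\end{definition}

Here $B$ is the set of liars. After any listed set is discarded the
remaining honest servers define a unique codeword, and if the honest
servers hold no errors then some listed set discards none of them. The
two definitions are related by a simple statement, essentially from
\cite{AK}, whose proof we include.

\begin{prop}
\label{p21}
Let $C$ be local-to-global consistent and let $t<d/2$.
\begin{enumerate}
\item If $x$ differs from a codeword in at most $t$ positions, then
these positions are exactly the vertices of degree greater than $t$ in
$K(x)$.
\item Listing all vertex covers of size at most $t$ is a $t$-robust
decoder.
\end{enumerate}
Conversely, a code of distance $d=2t+1$ that has a $t$-robust decoder is
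local-to-global consistent.
\end{prop}

Our first theorem provides such codes with almost optimal dimension.

\begin{theo}
\label{t22}
For all $n>d\ge2$ and $0<\varepsilon<1$ there is a local-to-global
consistent code of length $n$, distance $d$ and dimension at least
$n-d+1-\varepsilon$, with $\log q=(n/\varepsilon)^{O(1)}$. Moreover,
there are deterministic algorithms running in time
$(n/\varepsilon)^{O(1)}$ for the following tasks.
\begin{enumerate}
\item Encoding messages of at least $(m-\varepsilon)\log_2q$ bits as
distinct codewords.
\item Testing a pair of symbols, so that all pairs from a codeword pass,
and any $m$ or more symbols that pass pairwise extend to a codeword.
\item Computing this extension.
\end{enumerate}
\end{theo}

The servers may announce the results of this test instead of their
conflicts, and both parts of Proposition \ref{p21} remain valid with the
same proof. The robust decoder given there takes exponential time. Our
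second theorem supplies a faster one.

\begin{theo}
\label{t23}
For all $n>d\ge2$, $0<\varepsilon<1$ and $q>q_0(n,\varepsilon)$ there is
a local-to-global consistent code of length $n$, distance $d$ and
dimension at least $n-d+1-\varepsilon$ which has, for every $t<d/2$, a
deterministic $t$-robust decoder running in time
$$
n^{O\left(1+\log\frac{d-t}{d-2t}\right)}.
$$
The decoder depends only on $n,d,t$, and the implied constant is
absolute.
\end{theo}

The running time is always at most $n^{O(\log d)}$, and it is polynomial
if $t\le(1/2-\delta)d$ for a fixed $\delta>0$. Note that the two theorems
use different codes. In the second one the alphabet is very large, and
we do not claim efficient encoding.

Form an $n$-partite graph by placing a copy of $K_n$ on each codeword.
Its cliques are the partial words without conflicts, and so Theorem
\ref{t23} gives the following.

\begin{coro}
\label{c24}
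For fixed $n>m\ge2$ there are $n$-partite graphs with $q$ vertices in
each class and $q^{m-o(1)}$ copies of $K_n$, in which every clique of
size at least $m$ is contained in exactly one copy of $K_n$.
\end{coro}

With ``at most one'' in place of ``exactly one'' this is due to Gowers
and Janzer \cite{GJ}. For $m=2$ one passes from that statement to ours by
deleting the unused edges. For $m\ge3$ this does not work, as an unused
$K_m$ may consist of used edges.

The usual application of the removal lemma shows that over large
alphabets the term $\varepsilon$ cannot be omitted.

\begin{prop}
\label{p25}
For fixed $n>d\ge2$, a local-to-global consistent code of length $n$ and
distance $d$ has $o(q^{n-d+1})$ words.
\end{prop}

\section{Proofs}

\subsection{Preliminaries}

We first prove the two propositions, and then describe the part of the
construction that is common to both theorems.

\pf{Proof of Proposition \ref{p21}}
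Let $x$ differ from $c\in C$ in at most $t$ positions. A correct position
is adjacent only to wrong ones, and so has degree at most $t$. Suppose a
wrong position $i$ has $m$ correct non-neighbors. Together with $i$ they
form an independent set, on which $x$ agrees with a codeword. This
codeword agrees with $c$ in $m$ places and hence equals $c$, contradicting
$x_i\ne c_i$. The degree of $i$ is therefore at least
$(n-t)-(m-1)=d-t>t$.

For the second part let $(x,B)$ account for $K$. If $E$ is a vertex cover
of $K$ of size at most $t$, then $[n]\setminus(B\cup E)$ is independent in
$K(x)$ and has size at least $n-2t\ge m$. This gives (a). If $x$ is legal
on $[n]\setminus B$ then $B$ itself is a vertex cover, giving (b).

For the converse let $I$ be independent in $K(x)$, with $|I|\ge m=n-2t$.
Split $[n]\setminus I$ into sets $B,B'$ of size at most $t$, and obtain
$K$ from $K(x)$ by deleting the edges that meet $B$. All edges of $K$ meet
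$B'$, so $(c,B')$ accounts for $K$ for any codeword $c$. By (b) the list
contains some $E\subseteq B'$. As $(x,B)$ also accounts for $K$, it follows
from (a) that $x$ is legal on $I$. \done

\pf{Proof of Proposition \ref{p25}}
Fix the first $m-2$ symbols. Each codeword that begins with them defines,
by its other symbols, a copy of $K_{d+1}$ in a $(d+1)$-partite graph with
classes of size $q$. These copies are edge disjoint, so there are at most
$q^2$ of them. Their union contains no other $K_{d+1}$, since any such
clique together with the fixed symbols is a word without conflicts. As
$d+1\ge3$, the graph removal lemma \cite{RS,EFR} says that these
$o(q^{d+1})$ copies can be destroyed by deleting $o(q^2)$ edges. Thus
their number is $o(q^2)$. Now sum over the $q^{m-2}$ choices of the fixed
symbols. \done

Let $R$ be an integral domain with an involution $z\mapsto\bar z$ and
field of fractions $F$. For $x,y\in F^D$ put
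$\ip{x}{y}=\sum_l x_l\bar y_l$, and assume that $\ip{x}{x}=0$ only for
$x=0$. Let $A$ be an $n\times m$ matrix over $R$, all of whose
$m\times m$ minors are nonzero, and put
$$
\Lambda=\{Ay:\ y\in F^{m\times D}\}.
$$
For a matrix $c$ we denote by $c_i$ its row number $i$, and by $c_J$ the
submatrix formed by the rows in $J$. The {\em Gram matrix} of $c$ has
entries $\ip{c_i}{c_j}$. Fix $y^0\in R^{m\times D}$, let $G$ be the Gram
matrix of $c^0=Ay^0$, and define
$$
C=\{c\in R^{n\times D}:\ \ip{c_i}{c_j}=G_{ij}\ \mbox{ for all } i,j\}.
$$
The symbol $c_i$ belongs to $X_i=\{x\in R^D:\ip{x}{x}=G_{ii}\}$. In both
applications the sets $X_i$ are finite, and we identify each of them with
a subset of $[q]$. The pairwise test is
\begin{equation}
\label{e31}
x_i\in X_i,\qquad x_j\in X_j,\qquad \ip{x_i}{x_j}=G_{ij}.
\end{equation}
Every pair which is not in conflict passes it. The next lemma is the
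argument of \cite{KTT,FKW,GJ}, stated over $F$.

\begin{lemma}
\label{l31}
Let $|I|\ge m$, and suppose the vectors $x_i\in F^D$ satisfy
$\ip{x_i}{x_j}=G_{ij}$ for all $i,j\in I$. Then there is a unique
$c\in\Lambda$ with $c_i=x_i$ for all $i\in I$, and its Gram matrix is $G$.
\end{lemma}
{\bf Proof:}\,
Choose $J\subseteq I$ of size $m$. The only candidate is $c=\mu x_J$, where
$\mu=AA_J^{-1}$. Since $c^0=\mu c^0_J$, and $x_J$ and $c^0_J$ have the same
Gram matrix, so do $c$ and $c^0$. For $i\in I$, the inner product of
$x_i-\sum_{a\in J}\mu_{ia}x_a$ with itself depends only on the inner
products of the vectors indexed by $I$. It is thus unchanged when $x$ is
replaced by $c^0$, and then it is $0$. Hence $x_i=c_i$. \done

In particular $C\subseteq\Lambda$, and the distance of $C$ is at least $d$.
By the Singleton bound it is exactly $d$ once the dimension exceeds $m-1$.
The extension provided by the lemma may have entries outside $R$, in which
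case it is not a codeword. Say that the construction is {\em closed} if
every $c\in\Lambda$ that has Gram matrix $G$ and at least $m$ rows in $R^D$
has all its rows in $R^D$. In that case, by Lemma \ref{l31}, any $m$ or more
symbols that pass (\ref{e31}) pairwise extend to a word of $C$. A closed
construction therefore yields a local-to-global consistent code.

\subsection{The explicit code}

Here we make all the maximal minors of $A$ invertible in $R$. For this we
interpolate at cyclotomic units, as done by Desmedt and Frankel \cite{DF}
for threshold schemes.

\pf{Proof of Theorem \ref{t22}}
Let $p$ be a prime with $n<p\le2n$, let $\zeta$ be a primitive complex
$p$-th root of unity, and take $R=\mathbb{Z}[\zeta]$ with complex
conjugation. For $1\le i\le n$ put $\alpha_i=1+\zeta+\cdots+\zeta^{i-1}$.
If $0<g,g'<p$ and $gg'\equiv1\pmod p$, then
$$
(1+\zeta+\cdots+\zeta^{g-1})(1+\zeta^g+\cdots+\zeta^{g(g'-1)})=1.
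$$
Thus for $i\ne j$ the difference $\alpha_i-\alpha_j$ is a unit, and both it
and its inverse are sums of fewer than $p$ roots of unity. Define
$$
A_{ia}=\prod_{b\in[m]\setminus\{a\}}
\frac{\alpha_i-\alpha_b}{\alpha_a-\alpha_b}.
$$
The first $m$ rows of $A$ form the identity matrix, and
$|\sigma(A_{ia})|\le p^{2m}$ for every embedding
$\sigma:F\to\mathbb{C}$. Each $m\times m$ minor of $A$ is a quotient of two
Vandermonde determinants in the $\alpha_i$, and so is a unit. Hence
$AA_J^{-1}$ has entries in $R$ for all $J$ of size $m$, and the construction
is closed for any choice of $y^0$.

We next describe the encoder, which also determines $G$. Let $h\ge n$ be an
integer, and put
$$
L=2^{h^3},\qquad D_0=h^6,\qquad T=pD_0L,\qquad N=5pm^2T^2,
$$
$$
D=D_0+2pm^2+2m(1+\lfloor\log_2N\rfloor).
$$
A message is an $m\times D_0$ matrix $u$ whose entries have the form
$\sum_{j=0}^{p-2}b_j\zeta^j$ with integers $0\le b_j<L$. We append columns to
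$u$ so as to make its Gram matrix equal to $N$ times the identity.
Expanding, and using only the relation $\zeta^p=1$, we get
$$
\ip{u_a}{u_b}=\sum_{j\in\mathbb{Z}_p}s_{a,b,j}\,\zeta^j,\qquad
0\le s_{a,b,j}\le pD_0L^2\le T^2,\qquad s_{a,a,j}=s_{a,a,-j}.
$$
Consider all triples $(a,b,j)$ with $a<b$, and those with $a=b$ and
$1\le j\le(p-1)/2$. For each of them write $s_{a,b,j}=s'T+s''$ with integers
$0\le s',s''\le T$, and append the two columns
$$
we_b-v\zeta^je_a,\qquad (v,w)=(s',T)\ \mbox{ and }\ (v,w)=(s'',1),
$$
where $e_1,\ldots,e_m$ is the standard basis. Such a column adds to the Gram
matrix the matrix
$$
v^2e_ae_a^{\top}+w^2e_be_b^{\top}
-vw\left(\zeta^je_ae_b^{\top}+\zeta^{-j}e_be_a^{\top}\right).
$$
After these at most $2pm^2$ columns are appended the Gram matrix is diagonal,
and its diagonal entries are integers between $0$ and $T^2+4pm^2T^2\le N$.
Every power of $2$ is a sum of at most two squares. Using the binary
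expansion of the missing amount, we can thus raise diagonal entry number $a$
to $N$ by appending at most $2(1+\lfloor\log_2N\rfloor)$ integer multiples of
$e_a$. Add zero columns if needed, to get a matrix $y\in R^{m\times D}$, and
encode $u$ by $Ay$.

The first $m$ rows of $Ay$ are those of $y$, so the encoding is injective.
All the encoded words have the same Gram matrix $G=NA\bar A^{\top}$. Let $C$
be the code defined by this $G$. Then $|C|\ge L^{(p-1)mD_0}$.

It remains to bound the alphabet. Let $\beta=\sum_{j=0}^{p-2}b_j\zeta^j$ be
an entry of a vector in $X_i$. Every embedding $\sigma$ commutes with complex
conjugation, and so
$$
|\sigma(\beta)|^2\le\sigma(G_{ii})\le Nmp^{4m}.
$$
Since $pb_j={\rm Tr}(\beta\zeta^{-j})-{\rm Tr}(\beta\zeta)$, where ${\rm Tr}$
is the sum of the $p-1$ embeddings, it follows that
$|b_j|\le Q:=\lceil2p^{2m}\sqrt{Nm}\,\rceil$. We may therefore represent
symbols by their lists of coefficients and take $q=(2Q+1)^{(p-1)D}$. Now
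$$
\log_2(2Q+1)=h^3+O(n\log n+\log h)=h^3+O(h^2),\qquad D=h^6+O(h^4).
$$
The logarithm to base $q$ of the number of messages is thus
$$
m\cdot\frac{D_0}{D}\cdot\frac{h^3}{\log_2(2Q+1)}\ge m-O(n/h).
$$
For a suitable $h=\Theta(n/\varepsilon)$ this is at least $m-\varepsilon$,
and $\log q=O(nh^9)$. The encoder, the test (\ref{e31}) and the extension,
which is Lagrange interpolation at the points $\alpha_i$, all consist of
polynomially many operations on integers of polynomial length. \done

\subsection{The fast decoder}

In this subsection $A=(\tau_{ia})$ is a matrix of $\nu=nm$ independent
variables, $R$ is the ring of polynomials in these variables with integer
coefficients, and the involution is trivial. A sum of squares of real
rational functions vanishes only if each of them does, so Lemma \ref{l31}
applies. The minors of $A$ are no longer units. However, a vector whose
squared length is a polynomial cannot have a real pole, and this is enough.

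\begin{lemma}
\label{l32}
This construction is closed. For $q>q_0(n,\varepsilon)$ one can choose $D$
and $y^0$ so that $|X_i|\le q$ for all $i$ and $|C|\ge q^{m-\varepsilon}$.
\end{lemma}
{\bf Proof:}\,
Let $c\in\Lambda$ have Gram matrix $G$, and suppose $c_J$ has entries in $R$,
where $|J|=m$. Put $\delta=\det A_J$ and fix $i$. As $c=AA_J^{-1}c_J$, the
vector $f=\delta c_i$ lies in $R^D$. It satisfies
$\sum_lf_l^2=\delta^2G_{ii}$, so each $f_l$ vanishes at all real zeros of
$\delta$. Let $\tau$ be one of the variables in $A_J$, and write
$\delta=\tau\delta_1+\delta_0$, where $\delta_1\ne0$ and neither $\delta_0$
nor $\delta_1$ involves $\tau$. Division with remainder gives, for some
$g\ge0$,
$$
\delta_1^gf_l=\delta f'+f'',
$$
with $f',f''\in R$ and $f''$ not involving $\tau$. For any real values of the
other variables with $\delta_1\ne0$ there is a real value of $\tau$ with
$\delta=0$, and so $f''$ vanishes at these values. Hence $f''=0$. The generic
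determinant $\delta$ is irreducible in the unique factorization domain $R$
and does not divide $\delta_1$. It therefore divides $f_l$, showing that
$c_i\in R^D$.

For the second assertion fix integers $L,D$ and let $M$ tend to infinity. The
implied constants below may depend on $n,L,D$. Consider the $M^{mDL^\nu}$
matrices $y\in R^{m\times D}$ whose entries have degree less than $L$ in each
variable and coefficients in $\{0,\ldots,M-1\}$. Each entry of $yy^{\top}$ has
degree less than $2L$ in each variable and coefficients of size $O(M^2)$.
Choose $y^0$ among these matrices so that its Gram matrix is the most common
one. Since $y\mapsto Ay$ is injective,
$$
|C|=\Omega\left(M^{mDL^\nu-2m^2(2L)^\nu}\right).
$$
The polynomial $G_{ii}$ has degree at most $2L$ in each variable, and is
$O(M^2)$ on $[0,1]^\nu$. Let $x\in X_i$. Leading coefficients cannot cancel in
a sum of squares, so the entries of $x$ have degree at most $L$ in each
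variable. They are $O(M)$ on $[0,1]^\nu$, and as all norms on a finite
dimensional space are equivalent, their coefficients are $O(M)$. Thus
$|X_i|\le\kappa M^{D(L+1)^\nu}$ for some $\kappa=\kappa(n,L,D)$. Given $q$, take
the largest $M$ for which this bound is at most $q$. Then
$$
\log_q|C|\ge\frac{mDL^\nu-2m^2(2L)^\nu}{D(L+1)^\nu}-o(1).
$$
Choosing first $L$, then $D$ and then $q$ large enough, we make this exceed
$m-\varepsilon$. \done

Our next goal is to show that a sparse set of the tests (\ref{e31}) is implied
by the others. This is a statement about rigidity, and we follow the method of
positive semidefinite stresses of Connelly \cite{Co}. The idea of finding an
open set of rigid configurations by means of the orthogonal representations of
Lov\'asz, Saks and Schrijver \cite{LSS} appears in the work of Connelly,
Gortler and Theran \cite{CGT}. We give a direct proof of the form needed here.
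A symmetric matrix $W$ is {\em supported on} a graph $\Gamma$ if $W_{ij}=0$
whenever $ij$ is not an edge of $\Gamma$. In particular its diagonal is zero.

\begin{lemma}
\label{l33}
Let $r\ge20$ be an integer, and let $\Gamma$ be a graph on $h$ vertices with
maximum degree at most $r/20$ and at most $r^2/20$ edges. There is a nonempty
open set of real $r\times h$ matrices $U$ with the following property: for
every nonzero real symmetric $W$ supported on $\Gamma$, the matrix
$UWU^{\top}$ has a negative eigenvalue.
\end{lemma}
{\bf Proof:}\,
It suffices to consider the compact set of matrices $W$ of norm $1$. The
property is therefore open, and we have to find one matrix $U$ that has it.
Put $s=\lceil3r/8\rceil$ and $\Delta=\lfloor r/20\rfloor$, and note that
$2s+2\Delta\le r$.

We first claim that there are real $s\times h$ matrices $P,P'$ such that
$PWP'^{\top}\ne0$ for all nonzero $W$ supported on $\Gamma$. We count
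dimensions of semialgebraic sets. A matrix of rank $\rho\ge1$ is a rational
function of the $\rho$ rows and $\rho$ columns that meet in an invertible
submatrix. Hence the matrices of rank $\rho$ supported on $\Gamma$ form a set of
dimension at most
\begin{equation}
\label{e32}
\min\{2\rho\Delta,\ r^2/20\}.
\end{equation}
Fix one of them, and write $W=YZ^{\top}$, where $Y,Z$ are $h\times\rho$ matrices
of rank $\rho$. The linear map $(P,P')\mapsto(S,S')=(PY,P'Z)$ is onto the space
of pairs of $s\times\rho$ matrices, and $PWP'^{\top}=SS'^{\top}$. The matrices
$S'$ of rank $j$ have codimension $(s-j)(\rho-j)$, and for each of them the
equation $SS'^{\top}=0$ imposes $sj$ independent linear conditions on $S$. With
$g=\min\{s,\rho\}$ we have, for $0\le j\le g$,
$$
(s-j)(\rho-j)+sj\ \ge\ sg-j(g-j)\ \ge\ \tfrac34sg.
$$
So the pairs $(P,P')$ with $PWP'^{\top}=0$ have codimension at least $3sg/4$.
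This is larger than (\ref{e32}). Indeed, if $g=\rho$ it is at least
$9r\rho/32>2\rho\Delta$, and if $g=s$ it is at least $27r^2/256>r^2/20$. For each
$\rho$, therefore, the pairs $(P,P')$ that fail for some $W$ of rank $\rho$ form a
set of positive codimension. This proves the claim.

Let $p_i,p'_i$ be the columns of $P,P'$. Choose vectors
$v_1,\ldots,v_h\in\mathbb{R}^{2\Delta}$ one at a time, so that any $\Delta$ or
fewer of them are linearly independent and
$$
v_i\cdot v_j=-p_i\cdot p_j-p'_i\cdot p'_j\qquad
\mbox{for every edge } ij \mbox{ of }\Gamma.
$$
This can be done. When $v_i$ is chosen, the vectors of its at most $\Delta$
earlier neighbors are independent, so the equations define a nonempty affine
space of dimension at least $\Delta$. Such a space is not covered by the finitely
many subspaces spanned by fewer than $\Delta$ earlier vectors.

Let column number $i$ of $U$ be $u_i=(p_i,p'_i,v_i,0)\in\mathbb{R}^r$. If $W\ne0$
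is supported on $\Gamma$, then $UWU^{\top}$ is nonzero, as it contains the block
$PWP'^{\top}$. Its trace is $\sum_{i,j}W_{ij}\,u_i\cdot u_j=0$. A nonzero real
symmetric matrix of trace zero has a negative eigenvalue. \done

The open set in Lemma \ref{l33} depends on $\Gamma$, and there need not be one
real matrix that serves all graphs. This is the reason for keeping the entries of
$A$ as variables. We may substitute values for them after the conflict graph is
known.

\begin{lemma}
\label{l34}
Let $C$ be the code of Lemma \ref{l32}, let $x\in[q]^n$, and let $H\subseteq[n]$
have size at least $m+r$, where $r\ge0$ is an integer. If the subgraph $\Gamma$ of
$K(x)$ induced on $H$ has maximum degree at most $r/20$ and at most $r^2/20$
edges, then $x$ is legal on $H$.
\end{lemma}
{\bf Proof:}\,
Increasing $r$ if necessary, assume that $|H|=m+r$. If $r<20$ then $\Gamma$ has no
edges, and the assertion holds because $C$ is local-to-global consistent. Assume
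$r\ge20$. Every $i\in H$ has a non-neighbor in $H$, and so $x_i\in X_i$. The matrix
$$
W=\left(\ip{x_i}{x_j}-G_{ij}\right)_{i,j\in H}
=x_Hx_H^{\top}-A_Hy^0(A_Hy^0)^{\top}
$$
is thus a symmetric matrix of polynomials supported on $\Gamma$. Since the
construction is closed, it suffices to prove that $W=0$.

Choose a matrix $U_0$ of rank $r$ in the open set given by Lemma \ref{l33}, and a
real $|H|\times m$ matrix $Z_0$ whose columns are a basis of the kernel of $U_0$.
For a real matrix $Z$ close to $Z_0$ put
$$
U(Z)=U_0-U_0Z(Z^{\top}Z)^{-1}Z^{\top}.
$$
Then $U(Z)Z=0$ and $U(Z_0)=U_0$. By continuity, $U(Z)$ belongs to the open set for
all $Z$ in some neighborhood of $Z_0$. Substitute real numbers for all the
variables, so that $A_H$ becomes a matrix $Z$ in this neighborhood, and let
$U=U(Z)$. After the substitution
$$
UWU^{\top}=(Ux_H)(Ux_H)^{\top}
$$
is positive semidefinite, and hence $W$ becomes zero. The entries of $W$ thus vanish
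on a nonempty open subset of $\mathbb{R}^\nu$, and so $W=0$. \done

The decoder is now the standard search for a vertex cover by branching on a vertex
of high degree, stopped as soon as the degrees are small. The quasipolynomial decoder
of \cite{AK} also searches for vertex covers, using a different property of the
conflict graph.

\pf{Proof of Theorem \ref{t23}}
Let $C$ be the code of Lemma \ref{l32}. Given $K$, call the following procedure with
$E=\emptyset$.
\begin{enumerate}
\item If $|E|>t$, return. Otherwise put $r=d-1-t-|E|$, and note that
$r\ge t-|E|\ge0$.
\item If $K-E$ has a vertex of degree greater than $r/20$, let $v$ be the first one.
Call the procedure once with $v$ added to $E$, and once with all the neighbors of $v$
added to $E$. Then return.
\item Otherwise, if $K-E$ has at most $r^2/20$ edges, put $E$ in the list.
\end{enumerate}

Suppose $(x,B)$ accounts for $K$. If $E$ is in the list, then
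$H=[n]\setminus(B\cup E)$ has at least $n-t-|E|=m+r$ elements, and the graph induced
by $K(x)$ on $H$ is a subgraph of $K-E$. By Lemma \ref{l34}, $x$ is legal on $H$. This
proves (a).

If $x$ is legal on $[n]\setminus B$, then $B$ is a vertex cover of $K$. For every
vertex $v$ it contains either $v$ or all the neighbors of $v$. There is thus a sequence
of calls in which $E\subseteq B$ throughout and which ends in step 3. At that point the
edges of $K-E$ are covered by $|B\setminus E|\le t-|E|\le r$ vertices, each of degree at
most $r/20$. Hence $E$ is put in the list, proving (b).

Each call enlarges $E$, so the depth of the recursion is at most $t+1$. A call of the
second kind decreases $r$ by an integer greater than $r/20$, that is, by at least
$(r+1)/20$. The quantity $r+1$ starts at $d-t$, and is at least $d-2t$ as long as
$|E|\le t$. A sequence of nested calls therefore contains at most
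$$
\ell=1+20\ln\frac{d-t}{d-2t}
$$
calls of the second kind. It is determined by its length and by the places of these
calls, so the total number of calls is at most $(t+2)^{\ell+1}$. Each of them takes time
polynomial in $n$, and the theorem follows. \done

\section{Open problems}

\begin{itemize}
\item
Can one code have the properties of both theorems? This would follow from a version of
Lemma \ref{l34} for an explicit code with symbols of polynomial length.
\item
Is there a code of distance $d=2t+1$ and dimension $n-d+1-o(1)$ with a polynomial time
$t$-robust decoder?
\item
How large must the alphabet of a local-to-global consistent code of dimension
$n-d+1-\varepsilon$ be? We have made no attempt to optimize the polynomial bound on
$\log q$ in Theorem \ref{t22}.
\item
The test (\ref{e31}) uses an inner product of two whole symbols, and our codes are not
linear. We therefore do not obtain new protocols for verifiable secret sharing, where
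the symbols must remain private. Can the gain in dimension be carried over to that
setting?
\end{itemize}

\end{document}
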